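\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large \bf Integrable Dynamics of Charges:\\ A Complete Classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center} \bf Abstract \end{center}

\begin{quote}
The bilinear and polylinear hypergeometric operators move the roots of polynomials like interacting charges. Loutsenko integrated this motion for charges $\pm1$ and conjectured that, in the rational case, it has a full set of rational integrals for two species with any real charge ratio. We disprove the conjecture and find all integrable cases, for any number of species. Four or more charges form an integrable system if and only if they have equal absolute values or are proportional to $(5,5,5,-7)$.
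\end{quote}

\section*{I. Introduction}

The subject of this paper is the motion
\begin{equation}
i\frac{dz_j}{dt}=2\sum_{k\ne j}\frac{Q_k}{z_j-z_k}+\omega z_j,\qquad j=1,\dots,N,\quad \omega\in\mathbb R,
\label{main}
\end{equation}
of points of the complex plane carrying nonzero real charges $Q_j$. It is the root dynamics induced by the polylinear hypergeometric operator of \cite{L1} with constant $P$ and linear $U$. The bilinear operator corresponds to $n$ charges $1$ and $m$ charges $-\Lambda$. (We take the signs in Section VIII of \cite{L1} from the general equations in its introduction.)

Following \cite{L1}, we call (\ref{main}) {\it completely integrable} if it has $2N-1$ functionally independent real integrals which are rational in $z$ and $z^*$. Theorem 2 of \cite{L1} embeds the case $\Lambda=1$ in two independent Calogero--Moser flows and thereby integrates it. Conjecture 1 of \cite{L1}, repeated in \cite{L2}, asserts complete integrability for all $n,m$ and all real $\Lambda,\omega$.

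Let $e_1,e_2,\dots$ be the elementary symmetric functions of the charges. For $N=3$ put
\begin{equation}
\Omega=\frac{\left(Q_1-(Q_2+Q_3)(w^2+w)\right)dw}{(Q_2+Q_3)w^3+(2Q_2+Q_3)w^2-(2Q_1+Q_3)w-(Q_1+Q_3)} .
\label{Omega}
\end{equation}

\begin{theorem}
\label{classification}
For any real $\omega$, system (\ref{main}) is completely integrable if and only if one of the following holds:
\begin{itemize}
\item[(a)] $N\le2$;
\item[(b)] $N=3$, $e_1e_2\ne0$, and all poles of $\Omega$ on the Riemann sphere are simple with rational residues;
\item[(c)] $N\ge4$ and $|Q_1|=\dots=|Q_N|$;
\item[(d)] $N=4$ and, up to order, the charges are proportional to $(5,5,5,-7)$.
\end{itemize}
In these cases every collision-free trajectory is periodic when $\omega\ne0$.
\end{theorem}

\begin{corollary}
\label{twospecies}
Let $n\ge m\ge1$ and $\Lambda\ne0$. The system of $n$ charges $1$ and $m$ charges $-\Lambda$ is completely integrable if $\Lambda=\pm1$, and otherwise exactly in the cases
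$$
\begin{array}{ll}
(n,m)=(1,1), & \Lambda \mbox{ arbitrary},\\
(n,m)=(2,1), & \Lambda\in\mathbb Q\setminus\{1/2,\ 5/4,\ 2\},\\
(n,m)=(3,1), & \Lambda=7/5 .
\end{array}
$$
For $m>n$, interchange $n$ and $m$ and replace $\Lambda$ by $1/\Lambda$.
\end{corollary}

In particular the ratio $\Lambda=2$, which is distinguished for equilibria \cite{L2,LY}, gives no integrable dynamics of more than two charges.

The one-species system goes back to Choodnovsky and Choodnovsky \cite{CC} and to Calogero \cite{Ca}. Case (c) is due to \cite{L1}, where separation of variables for $N\le3$ was also observed. The closest other work is that of Calogero, G\'omez-Ullate, Santini and Sommacal \cite{CGSS}. They solved a similar three-body model with symmetric couplings and showed that its behaviour depends on the rationality of an exponent. Our Section III parallels their analysis. We know of no earlier result deciding the question for $N\ge4$ and unequal $|Q_j|$.

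The obstructions we use belong to the tradition of Kovalevskaya exponents \cite{Y} and higher variational equations \cite{MRS}. The hardest case reduces to a plane foliation, which we treat by counting multiple members of a pencil, as Poincar\'e did \cite{Po} (see \cite{GM} for later developments).

Section II shows that complete integrability means algebraicity of the solutions in complex time. Section III deals with $N\le3$. In Section IV we separate clusters of charges and find that, outside case (c), all charges but one must be equal. Section V integrates case (d) and shows that it does not extend to five charges. Section VI proves that there is no other exceptional case. The results are assembled in Section VII, and open questions are listed at the end.

\section*{II. Integrals and Algebraic Solutions}

The substitution used in \cite{CGSS},
\begin{equation}
z(t)=e^{-i\omega t}\zeta(\tau),\qquad \tau=\frac{1-e^{2i\omega t}}{\omega}\qquad(\tau=-2it \ \mbox{ if }\ \omega=0),
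\label{trick}
\end{equation}
removes the external field. Writing $z$ again for $\zeta$, and a prime for $d/d\tau$, we get
\begin{equation}
z_j'=V_j(z):=\sum_{k\ne j}\frac{Q_k}{z_j-z_k}.
\label{free}
\end{equation}
The moments $M_k=\sum Q_jz_j^k$ satisfy $M_1'=0$ and $M_2'=2e_2$. Hence
\begin{equation}
\Big(\sum_{j<k}Q_jQ_k(z_j-z_k)^2\Big)'=(e_1M_2-M_1^2)'=2e_1e_2 .
\label{clock}
\end{equation}
We say that $Q=(Q_1,\dots,Q_N)$ is {\it algebraic} if all solutions of (\ref{free}) are algebraic functions of $\tau$. This property is unchanged when $Q$ is multiplied by a nonzero constant.

\begin{lemma}
\label{uniform}
Suppose that the solutions of a rational vector field starting in some nonempty open set are algebraic. Then all solutions starting at points where the field is regular are algebraic. If the initial point depends rationally on parameters, the solution is algebraic jointly in $\tau$ and the parameters.
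\end{lemma}

Proof: The Taylor coefficients of a solution are regular functions of the initial point. The existence of a polynomial relation of degree at most $d$ between $\tau$ and a given coordinate is a rank condition on a matrix built from these coefficients. It is therefore Zariski closed. By Baire's theorem it holds everywhere for some $d$. The same rank condition over the field of rational functions of the parameters gives the last assertion.

\vspace{.1in}

If an algebraic function of $(\tau,\epsilon)$ is holomorphic at $\epsilon=0$, its Taylor coefficients in $\epsilon$ are algebraic in $\tau$. We shall use two consequences.
\begin{itemize}
\item For algebraic $Q$, the solutions of the variational equation along any solution are algebraic.
\item Every subset of an algebraic set of charges is algebraic: take $z_N(0)=1/\epsilon$ and let $\epsilon\to0$.
\end{itemize}

\begin{proposition}
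\label{equivalence}
System (\ref{main}) is completely integrable if and only if $Q$ is algebraic. In that case, for $\omega\ne0$, all collision-free trajectories are periodic.
\end{proposition}

Proof: The case $N=1$ is trivial, so let $N\ge2$. We replace $z^*$ by an independent variable $w$ and regard (\ref{main}), together with its conjugate, as a holomorphic system on $\mathbb C^{2N}$.

Suppose there are $2N-1$ independent rational integrals. Then a generic orbit lies on an algebraic curve. If $\omega\ne0$, the polynomial $\omega M_2+2e_2$ is a nonzero multiple of $e^{-2i\omega t}$ along the orbit. So $z$ is algebraic in $e^{2i\omega t}$, and $\zeta$ is algebraic in $\tau$.

If $\omega=0$, the orbits are those of $W=V_z-V_w$, where the subscript shows the variables on which $V$ acts. The field $V_z$ commutes with $W$ and is not proportional to it. Hence some integral $I$ has $V_zI\ne0$, and $V_zI$ is again an integral. The Euler field $E=\sum z_j\partial/\partial z_j$ satisfies $[W,E]=2V_z$, so
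$$
W\left(\frac{EI}{2V_zI}\right)=1 .
$$
Thus $\tau$ is a rational function on the orbit. In both cases $Q$ is algebraic by Lemma \ref{uniform}.

Conversely, let $Q$ be algebraic. By (\ref{trick}) and Lemma \ref{uniform}, the flow is algebraic in the initial point and $e^{i\omega t}$ (in $t$ if $\omega=0$). The point at which an orbit meets a fixed transversal hyperplane then provides $2N-1$ independent algebraic integrals. The coefficients of their minimal polynomials are rational integrals, of which $2N-1$ are independent. Real and imaginary parts of these give the required real integrals.

Finally, for real $t$ and $\omega\ne0$ the variable $\tau$ runs around a circle. An algebraic function continued along it returns to its initial branch after finitely many turns.

\section*{III. Two and Three Charges}

Any two charges are algebraic. If $e_1\ne0$, then $M_1$ is constant and $(z_1-z_2)^2$ is linear in $\tau$. If $e_1=0$, the pair moves uniformly.

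\begin{proposition}
\label{three}
Three charges are algebraic if and only if condition (b) of Theorem \ref{classification} holds. In particular, $(1,1,q)$ is algebraic if and only if $q\in\mathbb Q\setminus\{-2,-5/4,-1/2\}$.
\end{proposition}

Proof: The differences $u_1=z_2-z_3$, $u_2=z_3-z_1$, $u_3=z_1-z_2$ satisfy
\begin{equation}
u_1u_2u_3\,u_1'=(Q_2+Q_3)u_2u_3+Q_1u_1^2
\label{differences}
\end{equation}
and its cyclic permutations. With $w=u_2/u_1$ this gives $du_1/u_1=\Omega$. So $u_1$ is algebraic in $w$ exactly when the poles of $\Omega$ are simple with rational residues. This condition is therefore necessary. When $e_1e_2\ne0$ it is sufficient, because (\ref{clock}) makes $\tau$ algebraic in $w$, and $M_1$ recovers $z$ from the differences.

Along a solution with constant differences the variational equation has constant coefficients, and its trace is $-\sum_j(e_1-Q_j)/u_j^2$. For algebraic $Q$ this trace must vanish. If $e_2=0$, then $u_j=1/Q_j$ is such a solution, and the trace is $3e_3\ne0$. If $e_1=0$, then $u=(1,\theta,\theta^2)$ with $\theta=e^{2\pi i/3}$ is such a solution, and the trace is $Q_1+Q_2\theta+Q_3\theta^2\ne0$. Hence $e_1e_2\ne0$ is necessary.

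For $Q=(q,1,1)$ we have $e_1e_2=(q+2)(2q+1)$, and in the variable $y=(2w+1)^2$
$$
\Omega=\frac{(2q+1-y)\,dy}{2y(y-4q-5)} .
$$
There is a double pole for $q=-5/4$. For other $q$ the residues are rational if and only if $q$ is.

\section*{IV. Distant Clusters}

For a cluster with nonzero total charge, let $c$ be its centre of charge and put $\mu_k=\sum Q_j(z_j-c)^k$. Then $\mu_1=0$, and the field of the cluster at a distant point $z$ is $\sum_k\mu_k(z-c)^{-k-1}$. We show that the moment $\mu_3$ produces logarithms.

\begin{lemma}
\label{pairs}
If $Q_1^2\ne Q_2^2$ and $Q_3^2\ne Q_4^2$, then $(Q_1,Q_2,Q_3,Q_4)$ is not algebraic.
\end{lemma}

Proof: Suppose it is. Put $e=Q_1+Q_2$ and $u=z_1-z_2$, and mark the corresponding quantities of the pair $z_3,z_4$ by a tilde. Let $R=c-\tilde c$ and $R(0)=1/\epsilon$. Expansion of the field of the second pair gives
\begin{equation}
(u^2)'=2e+2\sum_{j\ge1,\ k\ge0}(-1)^j\binom{j+k}{j}h_j\,\frac{u^{j+1}\tilde\mu_k}{R^{j+k+1}},
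\qquad h_j=\frac{Q_2^j-(-Q_1)^j}{e^j},
\label{multipole}
\end{equation}
and there is a similar equation for $\tilde u^2$. Here $\tilde\mu_k=\tilde m_k\tilde u^k$, with
$$
\tilde m_1=0,\qquad \tilde m_3=\frac{Q_3Q_4(Q_4-Q_3)}{\tilde e^2}\ne0,\qquad h_2=\frac{Q_2-Q_1}{e}\ne0 .
$$
At $\epsilon=0$ the solution is $u_0^2=2e(\tau-\tau_1)$, $\tilde u_0^2=2\tilde e(\tau-\tau_2)$. We choose initial values with $\tau_1\ne\tau_2$.

The first corrections to $u$ and $\tilde u$ have order $\epsilon^2$, and modulo $\epsilon^3$ both $u^2$ and $\tilde u^2$ are polynomials in $\tau$. Also $R'=(e+\tilde e)/R+O(R^{-3})$, where the coefficient of $R^{-3}$ is linear in $u^2,\tilde u^2$. So $\epsilon R=1+O(\epsilon^2)$ is a polynomial in $\tau$ modulo $\epsilon^5$.

Write $u^2=\sum U_p\epsilon^p$, and let $K=\mathbb C(\tau,u_0)$, $L=K(\tilde u_0)$. Each $U_p$ is algebraic. An algebraic function whose derivative lies in $K$ (or in $L$) lies itself in $K$ (or in $L$), as one sees by taking the trace. Thus (\ref{multipole}) gives $U_0,\dots,U_4\in K$ successively.

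Up to order $\epsilon^6$, odd powers of $\tilde u_0$ enter (\ref{multipole}) only through the terms $(j,k)=(1,3)$ and $(2,3)$. The first contributes only to $U_5$, which does not reappear before order $\epsilon^7$. Consequently
$$
U_6'-20\,h_2\tilde m_3\,u_0^3\tilde u_0^3\in K,\qquad U_6\in L .
$$
The part of $U_6$ that is odd in both $u_0$ and $\tilde u_0$ is then, up to a constant factor, an algebraic primitive of $\left((\tau-\tau_1)(\tau-\tau_2)\right)^{3/2}$. But the expansion of this function at infinity contains $\pm\frac{3}{128}(\tau_1-\tau_2)^4\tau^{-1}$, which is a contradiction.

\begin{lemma}
\label{dipole}
If $q\ne0,\pm1$, then $(1,-1,q,Q_4)$ is not algebraic.
\end{lemma}

Proof: Suppose it is. Regard the first three charges as a cluster, and let $R=z_4-c$, $c(0)=0$, $z_4(0)=1/\epsilon$. Then
$$
z_4'=\frac qR+\frac{\mu_2}{R^3}+\frac{\mu_3}{R^4}+O(\epsilon^5),\qquad R'=\Big(1+\frac{Q_4}{q}\Big)z_4' .
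$$
The relative motion inside the cluster is perturbed only at order $\epsilon^2$. By (\ref{clock}), $\mu_2$ is linear in $\tau$ up to this order. So the coefficients of $z_4$ up to $\epsilon^3$ are polynomials in $\tau$, and the coefficient of $\epsilon^4$ is a polynomial plus $\int\mu_3\,d\tau$, taken along the unperturbed motion of the cluster. This integral must be algebraic.

For the unperturbed motion put
$$
u=z_1-z_2,\qquad \xi=\frac{z_1+z_2-2z_3}{2u},\qquad G=\xi^2-2q\xi+\frac34 .
$$
Equations (\ref{free}) give
$$
\frac{du}{u}=\frac{q\,d\xi}{G},\qquad d\tau=-u^2\,\frac{\xi^2-\frac14}{G}\,d\xi,\qquad
\mu_3=u^3\Big(3\xi^2-\frac{6\xi}{q}+\frac2{q^2}+\frac14\Big).
$$
Take a solution with nonconstant $\xi$. As a function of $\xi$, $u$ is holomorphic at infinity with a value $u_\infty\ne0$, and
$$
u^5\,\frac{\xi^2-\frac14}{G}=u_\infty^5\Big(1-\frac{3q}{\xi}+\frac{3q^2-2}{2\xi^2}+\frac{2q^3+11q}{4\xi^3}+\dots\Big).
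$$
The coefficient of $d\xi/\xi$ in $\mu_3\,d\tau$ is therefore $-\frac32q(q^2-1)u_\infty^5\ne0$. So the integral is not algebraic in $\xi$, although $\xi$ is algebraic in $\tau$. This is a contradiction.

\section*{V. One Distinct Charge, the Exceptional System}

Consider $n$ unit charges at $z_1,\dots,z_n$ and a charge $q$ at $z_{n+1}$. Put
$$
p(w)=\prod_{j=1}^n(w+z_{n+1}-z_j)=\sum_{k=0}^na_kw^{n-k},\qquad \gamma=\frac{a_{n-1}}{a_n}.
$$
Comparing values at the roots of $p$, we obtain from (\ref{free})
$$
p_\tau=-\tfrac12p_{ww}-\frac{q(p_w-\gamma p)}{w}+\gamma p_w .
$$
In terms of the coefficients, with $a_0=1$ and $a_{-1}=0$,
\begin{equation}
a_k'=(q+n-k+1)\gamma a_{k-1}-\tfrac12(n-k+2)(n-k+1+2q)a_{k-2}.
\label{coefficients}
\end{equation}
If the charges are algebraic, all solutions of (\ref{coefficients}) are algebraic by Lemma \ref{uniform}. For $n=3$ we have $d/d\tau=-a_3^{-1}D$, where $D$ is the polynomial vector field
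\begin{equation}
\begin{array}{l}
Da_1=-(q+3)a_2,\\
Da_2=3(q+1)a_3-(q+2)a_1a_2,\\
Da_3=(2q+1)a_1a_3-(q+1)a_2^2 .
\end{array}
\label{D}
\end{equation}
Elimination of $a_2$ and $a_3$ leads to a homogeneous third-order equation from the class studied by Chazy (see \cite{G}).

\begin{proposition}
\label{sporadic}
The charges $(1,1,1,-7/5)$ are algebraic. The charges $(1,1,1,1,-7/5)$ are not.
\end{proposition}

Proof: For $n=3$ and $q=-7/5$, the polynomials
$$
g=3a_1a_3-2a_2^2,\qquad f=3a_3^2-a_2g,\qquad h=288a_3^2-432a_1a_2a_3+256a_2^3+27a_1^2g
$$
satisfy, by direct differentiation,
$$
5Dg=-9a_1g,\qquad 5Df=-12a_1f,\qquad 5Dh=-9a_1h .
$$
Hence $h/g$ and $f^3/g^4$ are integrals. Both have weight $2$ when $a_k$ is given weight $k$, and their ratio is not constant, so they are independent. The generic orbit of $D$ is thus an algebraic curve. Since $e_1e_2\ne0$, (\ref{clock}) makes $\tau$ a polynomial function on this curve, and $M_1$ recovers $z$.

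For $n=4$ and $q=-7/5$, system (\ref{coefficients}) has the solution
$$
a_1=a_3=0,\qquad a_2=-\tfrac25\tau,\qquad a_4=-\tfrac9{25}\tau^2 .
$$
The variations $b_1,b_3$ of $a_1,a_3$ obey
$$
b_1'=-\frac{65\,b_3}{9\tau^2},\qquad b_3'=\frac65b_1+\frac{2b_3}{3\tau}.
$$
There are solutions with $b_1=\tau^\nu$, where $3\nu^2+\nu+26=0$. Such $\nu$ is not real, so they are not algebraic.

\section*{VI. Three Equal Charges and a Fourth}

This section is devoted to the proof of the following statement.

\begin{proposition}
\label{four}
If $(1,1,1,q)$ is algebraic, then $q\in\{1,-1,-7/5\}$.
\end{proposition}

We assume throughout that $(1,1,1,q)$ is algebraic and $q\ne\pm1$. By Proposition \ref{three}, $q$ is rational and $q\ne-2,-1/2$. Also $q\ne-3$: for $q=-3$ the field $D$ vanishes at $(1,5/12,5/72)$ and has divergence $-4$ there, which gives an exponential variation. So
$$
x=\frac{2q+1}{q+2}
$$
is a rational number different from $0,\pm1,2,5$. We have to show that $x=-3$.

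Give $a_k$ the weight $k$, and let $E=\sum ka_k\,\partial/\partial a_k$. Then $D$ has weight $1$ and defines a foliation of the weighted projective plane $\mathbb P(1,2,3)$. The fields $D$ and $E$ are independent wherever $a_1=0$ and $a\ne0$. So all singular points lie in the chart $\xi=a_2/a_1^2$, $\eta=a_3/a_1^3$. In this chart $D/((q+2)a_1)$ is the field
\begin{equation}
\frac{3(q+1)\eta-(q+2)\xi+2(q+3)\xi^2}{q+2}\,\partial_\xi+\frac{(2q+1)\eta-(q+1)\xi^2+3(q+3)\xi\eta}{q+2}\,\partial_\eta .
\label{plane}
\end{equation}
It vanishes at the origin, with eigenvalues $-1$ and $x$. Its other zeros correspond to the roots $s_1,s_2$ of
$$
6(5-x)s^2+(x-1)(14-x)s-x(5-x)=0,\qquad s=\frac{(q+3)\xi}{q+2}.
$$
At these zeros the trace and determinant of the linear part are
$$
T_i=7s_i+x-1,\qquad \Delta_i=6s_i^2+x=6s_i(s_i-s_j),\quad j\ne i .
$$
Introduce the polynomials
$$
\begin{array}{l}
A(x)=(x-1)^2(x-2)^2+192(x+1),\\
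B(x)=-23x^6+50x^5+201x^4-452x^3+144x^2+176x-80,\\
C(x)=x^3-21x^2-108x-68 .
\end{array}
$$
They are related by $B=C^2-(24x^2+52x+24)A$. The polynomial $A$ has no root modulo $5$, so $A(x)\ne0$. Vieta's formulas give
\begin{equation}
(s_1-s_2)^2=\frac{A}{36(5-x)^2},\qquad \prod_{i=1}^2(T_i^2-4\Delta_i)=\frac{B}{36(5-x)^2},
\label{squares}
\end{equation}
as well as $\Delta_1\Delta_2=6x(s_1-s_2)^2$. For $J_i=T_i^2/\Delta_i$ they give
\begin{equation}
J_1+J_2=\frac{49}{6}+\frac{(x-1)^2}{x},\qquad J_1J_2=\frac{C^2}{6xA}.
\label{indices}
\end{equation}

\begin{lemma}
\label{exponents}
All eigenvalues at the three zeros are nonzero rational numbers, and $A(x)$, $B(x)$ are squares in $\mathbb Q$. Exactly one zero is a saddle. It is the origin if and only if $x>0$.
\end{lemma}

Proof: A zero other than the origin has $s\eta\ne0$ and corresponds to a solution with $a_k$ proportional to $\tau^{k/2}$. Along it, each eigenvalue $\lambda$ gives a variation of $(\xi,\eta)$ proportional to $a_1^{-\lambda/s}$. Hence $\lambda/s\in\mathbb Q$. Adding the two eigenvalues we get $7+(x-1)/s\in\mathbb Q$, so $s$ and $\lambda$ are rational. Now use (\ref{squares}). For $x>0$ both $\Delta_i$ are positive, and for $x<0$ they have opposite signs.

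\vspace{.1in}

The next lemma disposes of all $x$ of small height. The geometry that follows it will bound the height.

\begin{lemma}
\label{sieve}
Let $x=X/Y\ne0$ be in lowest terms, $Y>0$, and let $A(x)$, $B(x)$ be squares in $\mathbb Q$.
\begin{itemize}
\item[(i)] Either $2/5<x<7/2$, or $-x\in(0.6,\,1.301)\cup(2.89,\,3.02)$.
\item[(ii)] If $x>0$ and $\min(X,Y)\le5$, then $x=2$.
\item[(iii)] If $x<0$ and $Y\le30$, then $x=-3$.
\end{itemize}
\end{lemma}

Proof: For $0<x\le2/5$ we have $B<-80+176x+144x^2-363x^3<0$. For $x\ge7/2$ the function $B/x^4$ is decreasing and negative. By Descartes' rule, $B(-\rho)$ has at most two positive roots. It is positive at $\rho=1$ and negative at $\rho=0.6$ and $3.02$. The function $A(-\rho)$ is convex for $\rho>0$ and negative at $1.301$ and $2.89$. This proves (i).

The integers $Y^4A(x)$ and $Y^6B(x)$ are perfect squares. The leading coefficient $-23$ of $B$ is a nonresidue modulo $5$, $7$ and $11$, so none of these primes divides $Y$. From the values
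\begin{center}
{\footnotesize
\begin{tabular}{|c|ccccccccccc|}\hline
$x$&$-5$&$-4$&$-3$&$-2$&$-1$&$0$&$1$&$2$&$3$&$4$&$5$\\ \hline
$A$&$996$&$324$&$16$&$-48$&$36$&$196$&$384$&$576$&$772$&$996$&$1296$\\
$B$& &$-252^2$&$256$&$3904$&$468$&$-80$&$16$&$576$&$1204$& &$-360^2$\\ \hline
\end{tabular}}
\end{center}
we read off the necessary conditions
$$
x\equiv2,\,8\pmod{11},\qquad x\equiv0,1,2\pmod5,\qquad x\equiv0,2,3,4\pmod7 .
$$
In case (ii), the bounds (i) and the condition modulo $11$ leave $x=2,\ 5/2,\ 2/3,\ 5/8$. The last three fail modulo $5$ or $7$.

In case (iii), running through $Y\le30$ leaves $x=-3$ and the following nine values:
\begin{center}
\begin{tabular}{|cr|cr|cr|}\hline
$-x$&$Y^4A(x)$&$-x$&$Y^4A(x)$&$-x$&$Y^4A(x)$\\ \hline
$15/16$&$2909281$&$14/23$&$25952976$&$23/27$&$29939044$\\
$21/17$&$594916$&$20/23$&$15062436$&$21/29$&$53064004$\\
$19/18$&$3021481$&$25/26$&$18795921$&$32/29$&$16092036$\\ \hline
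\end{tabular}
\end{center}
None of these nine integers is a square.

\vspace{.1in}

All leaves of (\ref{plane}) are algebraic. We use the following classical facts \cite{J,Po}. A plane polynomial field with infinitely many invariant algebraic curves has a rational integral $F/G$. It can be chosen so that the generic member of the pencil spanned by $F,G$ is irreducible, and then every rational integral is a rational function of $F/G$.

We take $F,G$ to be coprime weighted homogeneous polynomials in $a$ of degree $d$. A {\it component} is an irreducible factor $P$ of a member of the pencil, and its {\it multiplicity} is its exponent in that member. Since $D$ has weight $1$, a component satisfies $DP=\kappa a_1P$ with constant $\kappa$. As $q\ne-1,-3$, we see from (\ref{D}) that $\deg P\ge3$.

Let $\sigma\ge1$ be the absolute value of the ratio of the eigenvalues at the saddle.

\begin{lemma}
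\label{pencil}
Let $\sigma\ne1$. One member of the pencil is $S_1^\alpha S_2^\beta$, where $S_1,S_2$ are distinct components meeting transversally at the saddle and $\beta/\alpha=\sigma$. Every other member is a power of a single component. At least two of these have multiplicities $m_i>1$. The $m_i$ are pairwise coprime, and
\begin{equation}
\sum_i\Big(1-\frac1{m_i}\Big)<1+\frac1\alpha .
\label{spherical}
\end{equation}
In particular $\alpha\le5$, and if $\alpha\ge3$ then all $m_i\le5$.
\end{lemma}

Proof: A saddle has exactly two separatrices, which are smooth and transversal. So only one member passes through it. This member contains the two separatrices, with multiplicities $\alpha<\beta$ in the ratio $\beta/\alpha=\sigma$. They therefore belong to distinct components $S_1,S_2$.

Over the saddle $D=c\,a_1E$ with a constant $c$. Hence a component $P$ that does not vanish there has $\kappa=c\deg P$. If $P_0$ is a generic member, $P^d/P_0^{\deg P}$ is an integral of weight zero, and so a rational function of $F/G$. It follows that a power of $P$ is a whole member. This proves the first two assertions. If two of the $m_i$ had a common divisor, the generic member would be reducible.

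The form $\Theta=\iota_D\iota_E(da_1\wedge da_2\wedge da_3)$ has weight $7$ and vanishes only in codimension two. The form $G\,dF-F\,dG$ is a polynomial multiple of $\Theta$. It vanishes to order $m-1$ along a component of multiplicity $m$, and along no other surface. Comparing weights, we get
$$
7=\deg S_1+\deg S_2+d\,\Big(1-\sum_i\Big(1-\frac1{m_i}\Big)\Big).
$$
If there were at most one $m_i$, the right side would be the sum of the degrees of three components, which is at least $9$. So there are at least two. Inequality (\ref{spherical}) follows from $\deg S_1+\deg S_2<d/\alpha$. Its left side is at least $\frac12+\frac23$, which gives $\alpha\le5$. For $\alpha\ge3$ it allows only $\{m_i\}=\{2,3\}$ or $\{2,5\}$.

\vspace{.1in}

If $x>0$, then $\sigma=\max(x,1/x)\ne1$, and Lemma \ref{pencil} gives $\min(X,Y)\le5$. By Lemma \ref{sieve}, $x=2$, which is excluded. Thus $x<0$, and Proposition \ref{four} follows from Lemma \ref{sieve}(iii) and the next lemma.

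\begin{lemma}
\label{height}
If $x<0$, the denominator of $x$ is at most $30$.
\end{lemma}

Proof: Write $\rho=-x=k/l$ in lowest terms, and suppose that $l\ge31$. Then $k\ge19$ by Lemma \ref{sieve}(i). There are two nodes: the origin, with eigenvalue ratio $\rho$, and a second one, with ratio $r=u/v\ge1$ in lowest terms.

{\it Step 1: estimates.} Put $\varphi(t)=t+1/t$. The numbers $J_i$ are $2+\varphi(r)$ and $2-\varphi(\sigma)$. By (\ref{indices}),
$$
C^2+AJ(6xJ-6x^2-37x-6)=0\qquad\mbox{for }J=2-\varphi(\sigma).
$$
For $\sigma=1,2,3$ this is an equation in $x$ with integer coefficients and leading coefficient $1,4,9$ respectively. Since $l\ge31$,
\begin{equation}
\sigma\ne1,2,3,
\label{not123}
\end{equation}
and Lemma \ref{pencil} applies. On the intervals of Lemma \ref{sieve}(i) one has $\varphi(\rho)<3.352$ and $C(-\rho)^2<1000\rho$. So (\ref{indices}) gives
\begin{equation}
\varphi(\sigma)-\varphi(r)=\varphi(\rho)-\frac{13}6\in\Big[-\frac16,\ 1.19\Big),\qquad
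A(-\rho)<\frac{1000}{6(\varphi(r)+2)(\varphi(\sigma)-2)} .
\label{BB}
\end{equation}
Note that $r\ne\sigma$, because $\rho\ne3/2,\,2/3$. Now $A(-\rho)\ge36$ for $0<\rho\le1$, while $A(-1.28)>2$ and $A(-2.91)>1.8$. Using convexity we obtain
\begin{equation}
\sigma\ge3\ \Rightarrow\ \rho>1,
\label{first}
\end{equation}
\begin{equation}
\sigma\ge13\ \Rightarrow\ r>11.8,\quad A(-\rho)<1.1,\quad \rho\in(1.28,\,1.301)\cup(2.89,\,2.91).
\label{second}
\end{equation}

{\it Step 2: congruences.} A node with a meromorphic integral is linearizable, since a nonlinearizable Poincar\'e--Dulac node has only one separatrix. At the second node choose linearizing coordinates $y_1,y_2$ of weights $u,v$. Then $F/G$ is a rational function of $y_1^v/y_2^u$, and all members have the same weighted order. Up to a unit, a component $P$ has the form
$$
y_1^{\varepsilon_1}y_2^{\varepsilon_2}\prod_j(y_1^v-c_jy_2^u),\qquad \varepsilon_1,\varepsilon_2\in\{0,1\},\quad c_j\ne0 .
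$$
Say that $P$ {\it carries} $r$ if $\varepsilon_1=1$, and {\it carries} $1/r$ if $\varepsilon_2=1$. The weighted order $\nu(P)$ satisfies
$$
\frac{\nu(P)^2}{uv}\equiv\varepsilon_1r+\frac{\varepsilon_2}{r}\pmod1 .
$$
Two distinct components have local intersection number $\nu(P)\nu(\tilde P)/uv$. We make the same definitions at the origin, with weighted order $\nu_0$ and with $\rho,1/\rho$ in place of $r,1/r$.

Each of the four numbers $\rho,1/\rho,r,1/r$ is carried by exactly one component. Since $F/G$ is a function of $y_1^v/y_2^u$, and similarly at the origin,
\begin{equation}
\mbox{the denominator of a number divides the multiplicity of its carrier.}
\label{divides}
\end{equation}
Consider the pairing
$$
\langle P,\tilde P\rangle=\frac{\deg P\,\deg\tilde P}{6}-\frac{\nu_0(P)\nu_0(\tilde P)}{kl}-\frac{\nu(P)\nu(\tilde P)}{uv}.
$$
Distinct components meet only at the three singular points. By B\'ezout's theorem on $\mathbb P(1,2,3)$, we have $\langle S_1,S_2\rangle=1$, and the pairing vanishes for every other pair of distinct components. So a component is orthogonal to a generic member, and hence to its own member. This gives $\langle S_2,S_2\rangle=-1/\sigma$, and $\langle P,P\rangle=0$ for $P\ne S_1,S_2$.

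Let $\Sigma(P)$ be the sum of the numbers carried by $P$. The values of $(\deg P)^2/6$ lie in
$$
{\cal K}=\{0,\ \tfrac16,\ \tfrac12,\ \tfrac23\}+\mathbb Z .
$$
Therefore
\begin{equation}
\Sigma(P)\in{\cal K}\quad(P\ne S_1,S_2),\qquad \Sigma(S_2)-\frac1\sigma\in{\cal K}.
\label{CS}
\end{equation}
(The first relation in (\ref{BB}) and the relations (\ref{CS}) are forms of the Baum--Bott and Camacho--Sad formulas \cite{Br}.)

{\it Step 3: $\sigma\ge13$.} If $\alpha\ge3$, all multiplicities other than $\beta$ are at most $5$. By (\ref{divides}), $kl$ divides $\beta$, so $\sigma\ge589/5$.

Let $\alpha\le2$, so that $2\sigma$ is an integer. If $S_2$ carries $\rho$ or $1/\rho$, then $\beta\ge19$. By (\ref{first}), $k>l$. Hence $\beta\ge31$ and $\sigma>15$.

Suppose $S_2$ carries neither. It must carry one of $r^{\pm1}$, since otherwise (\ref{CS}) gives $\sigma\in\{2,3\}$, contrary to (\ref{not123}). The carriers of $\rho$ and $1/\rho$ differ from $S_1$ by (\ref{divides}). Each of them also carries one of $r^{\pm1}$, because none of $\rho$, $1/\rho$, $\varphi(\rho)$ lies in $\frac16\mathbb Z$. So a single component $P$ carries $\rho$, $1/\rho$ and one of $r^{\pm1}$, while $S_2$ carries the other.

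Let $b\in\{u,v\}$ be the denominator of the number $r^{\pm1}$ carried by $P$. The other denominator divides $\beta$, so $b\le r\beta=\alpha r\sigma$. By (\ref{CS}), $kl$ divides $6b$. If $\alpha=2$, then (\ref{spherical}) forces another multiplicity $m_i$ to equal $2$. In that case the multiplicity of $P$ is odd, so $kl$ is odd and divides $3b$. For both values of $\alpha$ we get, using (\ref{BB}),
$$
kl\le6r\sigma<6\sigma^2+\sigma+6 .
$$
As $kl\ge589$, we have $\sigma>9$. Then (\ref{first}) gives $kl\ge31\cdot32=992$. Hence $\sigma>12.5$, that is, $\sigma\ge13$.

{\it Step 4: contradiction.} By (\ref{second}), $0<1/r<0.085$ and $0<1/\sigma<0.077$. Moreover, one of the two rows below applies:
$$
\begin{array}{|c|c|c|}\hline
\rho&1/\rho&\varphi(\rho)\\ \hline
(1.28,\ 1.301)&(0.768,\ 0.782)&(2.061,\ 2.070)\\
(2.89,\ 2.91)&(0.343,\ 0.347)&(3.236,\ 3.254)\\ \hline
\end{array}
$$
Let $P$ carry $1/r$. Since $u>11$, we have $P\ne S_1$. If $P=S_2$, then $u$ divides $\beta$, so $\sigma/r$ is a multiple of $1/\alpha$ different from $1$. Then $|\sigma-r|\ge r/5>2$, which contradicts (\ref{BB}). Thus $P\ne S_1,S_2$.

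If $P$ does not carry $r$, then (\ref{CS}) gives $t+1/r\in{\cal K}$ for some $t\in\{0,\rho,1/\rho,\varphi(\rho)\}$. The table shows that this is impossible.

If $P$ carries $r$, then $S_2$ carries neither of $r^{\pm1}$, and (\ref{CS}) gives $t-1/\sigma\in{\cal K}$ for some $t$ in the same set. The table excludes $t=0,\rho,1/\rho$. If $t=\varphi(\rho)$, then $kl$ divides $\beta$, so $1/\sigma<0.01$, and the table excludes this case too. This proves the lemma, and with it Proposition \ref{four}.

\section*{VII. Proof of the Classification}

By Proposition \ref{equivalence} we have to list the algebraic $Q$. The cases $N\le3$ were settled in Section III, and case (d) is algebraic by Proposition \ref{sporadic}.

In case (c) we may take $Q_j=\pm1$. By Theorem 2 of \cite{L1}, each species then obeys the Calogero--Moser equations
$$
z_j''=-2\sum_{k\ne j,\ Q_k=Q_j}\frac1{(z_j-z_k)^3}.
$$
Their solutions are the eigenvalues of a matrix depending linearly on $\tau$ \cite{OP}, and so are algebraic.

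Conversely, let $N\ge4$ and let $Q$ be algebraic. Lemma \ref{pairs} forbids two disjoint pairs, each with unequal absolute values. So all the charges, with at most one exception, have the same absolute value, which we scale to $1$. If there is no exception we are in case (c). Otherwise call the exceptional charge $q$. By Lemma \ref{dipole} the other charges have the same sign, and we may take them all equal to $1$. Proposition \ref{four} gives $q=-7/5$, and Proposition \ref{sporadic} gives $N=4$. This proves Theorem \ref{classification}.

Corollary \ref{twospecies} follows from the theorem and the last assertion of Proposition \ref{three}, with $q=-\Lambda$.

\vspace{.1in}

{\bf Remark}: The conjecture of \cite{L1} also allows $\Lambda=0$, when the second species consists of independent test particles. The arguments above apply to $(1,1,0)$, which is algebraic, and to $(1,1,1,0)$, which is not, since $A(1/2)=4617/16$ is not a square. So for $\Lambda=0$ and $n,m\ge1$ the system is completely integrable exactly when $n\le2$.

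\section*{VIII. Conclusions and Open Questions}

For $N\ge4$, the Calogero--Moser cases of \cite{L1} and the single system $(5,5,5,-7)$ exhaust the completely integrable systems (\ref{main}). For two species, the conjectured integrability at arbitrary $\Lambda$ holds only when $n=m=1$. Several questions remain.

The integrals of Proposition \ref{sporadic} were found by direct search. It would be good to explain them by a Lax pair or a linear problem.

Our theorem decides when a full set of rational integrals exists. It does not count the rational integrals in the other cases. Nor does it determine which trajectories are periodic there, so the periodic orbits seen numerically in \cite{L1} still call for an explanation. The analysis of \cite{CGSS} suggests that this depends on which branch points the circle (\ref{trick}) encloses.

Finally, (\ref{main}) describes only special trajectories of the multi-species Hamiltonian introduced in \cite{L1}. The Liouville integrability of that Hamiltonian is a separate problem, which we have not considered.

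\begin{thebibliography}{99}

\bibitem{Br} M. Brunella, {\it Birational Geometry of Foliations}, Springer, 2015.

\bibitem{Ca} F. Calogero, Motion of poles and zeros of special solutions of nonlinear and linear partial differential equations and related ``solvable'' many-body problems, Nuovo Cimento B 43 (1978), 177.

\bibitem{CGSS} F. Calogero, D. G\'omez-Ullate, P. M. Santini, M. Sommacal, The transition from regular to irregular motions, explained as travel on Riemann surfaces, J. Phys. A 38 (2005), 8873; Towards a theory of chaos explained as travel on Riemann surfaces, J. Phys. A 42 (2009), 015205.

\bibitem{CC} D. V. Choodnovsky, G. V. Choodnovsky, Pole expansions of nonlinear partial differential equations, Nuovo Cimento B 40 (1977), 339.

\bibitem{GM} C. Galindo, F. Monserrat, The Poincar\'e problem, algebraic integrability and dicritical divisors, arXiv:1110.2973.

\bibitem{G} A. Guillot, The geometry of Chazy's homogeneous third-order differential equations, arXiv:1011.6090.

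\bibitem{J} J.-P. Jouanolou, {\it \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{L1} I. Loutsenko, Integrable dynamics of charges related to the bilinear hypergeometric equation, Commun. Math. Phys. 242 (2003), 251; arXiv:math-ph/0210018.

\bibitem{L2} I. Loutsenko, Equilibrium of charges and differential equations solved by polynomials, J. Phys. A 37 (2004), 1309; arXiv:math-ph/0304008.

\bibitem{LY} I. Loutsenko, O. Yermolayeva, Vortices and factorization, arXiv:2403.07537.

\bibitem{MRS} J. J. Morales-Ruiz, J.-P. Ramis, C. Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007), 845.

\bibitem{OP} M. A. Olshanetsky, A. M. Perelomov, Classical integrable finite-dimensional systems related to Lie algebras, Phys. Rep. 71 (1981), 313.

\bibitem{Po} H. Poincar\'e, Sur l'int\'egration alg\'ebrique des \'equations diff\'erentielles du premier ordre et du premier degr\'e, Rend. Circ. Mat. Palermo 5 (1891), 161.

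\bibitem{Y} H. Yoshida, Necessary condition for the existence of algebraic first integrals, Celestial Mech. 31 (1983), 363.

\end{thebibliography}

\end{document}
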